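# Binary Spacetime beyond 1+1 Dimensions: Encoding, Ergodicity and Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We encode causal triangulations of any dimension as bit arrays on fixed lattices, in such a way that the discretized Einstein–Hilbert action is a sum of local terms. We then decide whether the standard foliation-preserving Pachner moves reach every spacetime. In 2+1 dimensions they do, for every closed spatial surface. In 3+1 dimensions they do not, for any closed spatial manifold, contrary to the usual assumption. The obstruction is a set of sixteen timelike edges that protect one another by means of knots. The number of mutually inaccessible classes grows at least exponentially with the volume.

---

A discrete model of spacetime needs variables that describe every geometry, and local updates that lead from any geometry to any other. Weinfurtner, De las Cuevas, Martin-Delgado and Briegel [1] supplied both for causal dynamical triangulations (CDT) in 1+1 dimensions. They wrote each triangulation as a bit array and deduced from their encoding that the Pachner moves are ergodic. Their method relies on the ordering of a one-dimensional space.

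Here we treat both questions in higher dimensions. We extend the encoding to all dimensions, prove ergodicity in 2+1 dimensions, and disprove it in 3+1 dimensions.

The common idea is to regard each vertex as a cell of space, and each simplex as a set of overlapping cells:

$$\text{triangulation}\ \longleftrightarrow\ \text{overlapping cells}\ \longleftrightarrow\ \text{bits marking the cell walls}.$$

On a surface, the cells of one time step can be slid freely over those of the next. In three-dimensional space, one cell can pass through another in a knot.

We begin with definitions. Let $\Sigma$ be a closed connected piecewise linear (PL) $n$-manifold. A *slab* is a simplicial complex PL homeomorphic to $\Sigma\times[0,1]$, with red and blue vertices, in which the all-red simplices form one boundary component and the all-blue simplices form the other [2]. These components are the *slices*, and the remaining simplices are *timelike*.

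A *causal triangulation* consists of $T$ slabs glued along their slices, in a row or in a cycle. In the cyclic case we require $T\ge3$ and a PL homeomorphism to $\Sigma\times S^1$ taking slices to fibres. As in the simulations [3], degenerate gluings are excluded.

We write joins by juxtaposition and links as $\mathrm{lk}$. The standard moves [4] have the form

$$A\,(\partial B)\,L\ \longrightarrow\ (\partial A)\,B\,L, \tag{1}$$

where $A$ is a simplex with link $(\partial B)L$, and the simplex $B$ is not yet present. There are two kinds.

- *Timelike moves.* $A$ and $B$ are timelike, lie in one slab and have $n+3$ vertices in total. The factor $L$ is absent.
- *Spatial moves.* $A$ and $B$ lie in one slice and have $n+2$ vertices in total. $L$ consists of two points, one in each neighbouring slice.

Up to inverses, these are the (2,3), (2,6) and (4,4) moves for $n=2$, and the (2,4), (3,3), (2,8) and (4,6) moves for $n=3$. A move deletes exactly the simplices containing $A$.

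Two facts about a slab will be used repeatedly, also with the colours exchanged.

**(F1)** The link of a red simplex $\sigma$ is a ball whose boundary is its red part. Its blue part $P_\sigma$ is a deformation retract of the interior, and hence contractible.

**(F2)** For a red vertex $v$ and a vertex $w\in P_v$, let $Q_{vw}$ be the link of $w$ in $P_v$. Let $P_v-w$ consist of the simplices of $P_v$ not containing $w$. By (F1) and the Mayer–Vietoris sequence, each component of $P_v-w$ contains exactly one component of $Q_{vw}$.

The description of a single slab by superimposed dual graphs, or by its midsection, is due to Refs. [5,2], and our encoding builds on it. The moves (1) are routinely described as ergodic, also in 3+1 dimensions [6]. They induce ergodic moves on a single slice [4], but we know of no earlier proof or disproof for the whole spacetime when $n\ge2$. Pachner's theorem [7] does not apply, because its intermediate triangulations need not be foliated. The non-computability results for Euclidean triangulations [8] concern a move set that is ergodic.

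Knotted arcs with few edges are a classical obstruction to shellability, going back to Furch and Bing (see [9]). The strategy of finding a subcomplex that no flip can destroy was used by Santos for point configurations [10]. Standard PL facts are taken from [11].

*From bit arrays to spacetimes.* Fix a triangulation $K_0$ of $\Sigma$, and let $K_k$ be its $k$-th barycentric subdivision. Assign a bit $\lambda_{F,t}$ to each $(n-1)$-simplex $F$ of $K_k$ and each time $t=0,\dots,T$. We call $F$ a *wall* at time $t$ if $\lambda_{F,t}=1$. A *cell* at time $t$ is a maximal union of closed $n$-simplices connected through non-walls.

The complex $X(\lambda)$ has the cells as its vertices. Cells from one time, or from two consecutive times, span a simplex when they have a common point. For $n=1$ the walls play the role of the dual forks of Ref. [1].

For a simplex $s$ of $K_k$, let $c_t(s)$ be the number of pieces into which the walls at time $t$ cut the open star of $s$. It depends only on the bits adjacent to $s$.

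*From spacetimes to bit arrays.* Let $N_0(t)$ be the number of vertices at time $t$. For $i,j\ge1$, let $N_{ij}(t)$ be the number of simplices with $i$ vertices at time $t$ and $j$ at time $t+1$.

**Theorem 1.** *Every causal triangulation of $\Sigma\times[0,T]$ is isomorphic to $X(\lambda)$ for some $k$ and some array $\lambda$ satisfying*

$$N_0(t)=\sum_{s\in K_k}(-1)^{n+\dim s}\,\delta_{c_t(s),1},\qquad
N_{ij}(t)=\sum_{s\in K_k}(-1)^{n+i+j+\dim s}\,\delta_{c_t(s),i}\,\delta_{c_{t+1}(s),j}. \tag{2}$$

*Proof.* In the barycentric subdivision of a slab, let $M$ be the subcomplex spanned by the barycentres of the timelike simplices. For a simplex $\mu$ of the slab, let $D(\mu)\subset M$ be spanned by the barycentres of the timelike simplices containing $\mu$. Vertices $v$ span a simplex $\mu$ exactly when the sets $D(v)$ meet, and the intersection is then $D(\mu)$.

If $\mu$ is timelike of type $(i,j)$, then $D(\mu)$ is its ordinary dual cell, a ball of dimension $n+2-i-j$. If $\mu$ is red, then $D(\mu)$ is a copy of the ball $\mathrm{lk}\,\mu$ with a derived neighbourhood of its boundary removed. That neighbourhood is a collar, so $D(\mu)$ is a ball of dimension $n-\dim\mu$. Its boundary is the union of the $D(\mu')$ with $\mu'\supsetneq\mu$ red.

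Extending over these balls in order of dimension gives a PL homeomorphism from $M$ to the red slice, taking each red $D(\mu)$ to the dual cell of $\mu$ in that slice. The same holds for blue. By composing these maps we identify all slices and all $M$ with $\Sigma$, so that $D(v)$ is the same in both slabs containing $v$.

Triangulate $\Sigma$ with all $D(\mu)$ as subcomplexes. Some iterated derived subdivision of $K_0$ refines this triangulation [11], and it is isomorphic to some $K_k$. Declare $F$ a wall at time $t$ if it lies in two of the balls $D(v)$ of that time. The cells are then the $D(v)$, so $X(\lambda)$ is the given triangulation.

Since each $D(v)$ is a manifold, $c_t(s)$ counts the cells at time $t$ that contain $s$. Thus $(c_t(s),c_{t+1}(s))=(i,j)$ exactly when $s$ is interior to some $D(\mu)$ of type $(i,j)$. Likewise, $c_t(s)=1$ exactly when $s$ is interior to a cell. The sum of $(-1)^{\dim s}$ over the interior simplices of an $m$-ball is $(-1)^m$, which gives (2). ∎

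The CDT action is linear in the numbers $N_0$ and $N_{ij}$ [4], so (2) turns it into a local lattice gas energy. Periodic time is covered by cutting along a slice and recording one ordered $n$-simplex in both copies of that slice. As in Ref. [1], many arrays describe the same spacetime. Not every array describes a manifold, and we do not claim that this constraint is local.

*Pachner moves in 2+1 dimensions.* The ergodicity result of Ref. [1] extends by one dimension.

**Theorem 2.** *Let $\Sigma$ be a closed connected surface and $T\ge3$. Any two causal triangulations of $\Sigma\times S^1$ with $T$ slabs are connected by the moves (1).*

The proof refines one slice until it contains the dual graphs of both neighbouring slices, and then moves these graphs independently. It is given in Secs. I–III of the Supplementary Information.

*Pachner moves in 3+1 dimensions.* Call two triangulations *equivalent* if they are connected by the moves (1), with no restriction on the intermediate volumes.

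**Theorem 3.** *Let $\Sigma$ be a closed connected 3-manifold and $T\ge3$. Some causal triangulations of $\Sigma\times S^1$ with $T$ slabs are not equivalent to any product triangulation. Moreover, there is $c>0$ such that, for all large $N$, those with at most $N$ four-simplices belong to at least $e^{cN}$ equivalence classes.*

We first define the invariant, taking links within one slab. Let $v$ be red, and let $w,w_1,w_2$ be distinct blue neighbours of $v$. The link of $w$ is a 3-ball, with $v$ in its interior and $Q_{vw}$ on its boundary.

Suppose that $w_1$ and $w_2$ lie in different components of $P_v-w$. By (F2) we can choose a vertex $a_i\in Q_{vw}$ in the component of $w_i$. Define

$$\kappa(v,w;w_1,w_2)=\text{the knot type of the two-edge arc } a_1\,v\,a_2 \text{ in } \mathrm{lk}\,w, \tag{3}$$

with mirror images identified. If $w_1$ and $w_2$ lie in the same component, let $\kappa$ be the trivial knot. When $\kappa$ is nontrivial, we say that the edge $vw$ is *pinned* by $vw_1$ and $vw_2$. The same definitions apply with the colours exchanged.

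A *lock* is a nonempty set of timelike edges in a slab, each of which is pinned by two others in the set. The following lemmas are proved in Secs. IV and V.

**Lemma 1.** *The knot $\kappa$ is well defined. No move deletes a pinned edge. A move that deletes none of $vw$, $vw_1$, $vw_2$ preserves $\kappa(v,w;w_1,w_2)$.*

**Lemma 2.** *For every $\Sigma$ and every nontrivial knot $\kappa_0$, there is a slab with a lock of sixteen edges, all pinned with knot $\kappa_0$. If $\kappa_0$ is a two-bridge knot with $m$ crossings, the slab can be chosen with $O(m)$ simplices.*

*Proof of Theorem 3.* All edges of a lock are pinned, so a move deletes none of them. It therefore preserves all knots (3) formed by three of these edges, and the lock remains a lock. Let $\mathcal K(X)$ be the set of nontrivial knots formed by three edges of a common lock of $X$. Since moves are reversible, $\mathcal K$ is constant on equivalence classes.

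Glue the slab of Lemma 2 to its time-reversed copy, and close the cycle with $T-2$ product slabs. This gives a causal triangulation $X$ of $\Sigma\times S^1$ with $\kappa_0\in\mathcal K(X)$.

A product slab is obtained by ordering the vertices of a triangulation of $\Sigma$. Its simplices are $\sigma_0\rho_1$, where subscripts denote time, $\sigma\cup\rho$ is a simplex, and $\max\sigma\le\min\rho$. For $x<y$, the blue and red parts of the link of $x_0y_1$ are cones with apexes $x_1$ and $y_0$. They are connected, so by (F2) this edge is not pinned. The remaining timelike edges $x_0x_1$ are pairwise disjoint and cannot pin each other. Hence $\mathcal K$ is empty for a product triangulation, which proves the first statement.

The number of two-bridge knots with $m$ crossings grows like $2^m$ [12]. By Lemma 2, for fixed $\Sigma$ and $T$, exponentially many knots therefore occur in the sets $\mathcal K(X)$ with $X$ of volume at most $N$. Such an $X$ has at most $5N$ vertices, so $|\mathcal K(X)|\le(5N)^4$. Exponentially many different sets $\mathcal K(X)$ must occur. ∎

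*Conclusion and outlook.* The binary description of causal spacetimes, with its local action, exists in every dimension. Ergodicity of the Pachner moves extends to 2+1 dimensions and fails in 3+1 dimensions, including for the spatial topologies $S^3$ and $T^3$ used in simulations.

A Markov chain built from these moves therefore samples a proper subset of the four-dimensional path integral. Likewise, a Hamiltonian on triangulations whose off-diagonal terms are these moves has exponentially many invariant sectors. Our results do not determine the statistical weight of locked configurations, and so do not show that any measured observable is affected. It also remains open whether finitely many additional local moves restore ergodicity.

---

# Supplementary Information

This supplement contains the remaining proofs. For $n=2$ we show (I) that vertices can be split by moves, (II) that splitting leads to a normal form, and (III) that normal forms are equivalent. For $n=3$ we prove (IV) that the knot is conserved and (V) that locks exist.

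## I. Splitting a vertex

We use the following standard consequence of the shellability of discs. If a triangulated disc is bounded by two arcs, one can be moved to the other through simple edge paths with fixed ends, one triangle at a time. We call this *sweeping*. The use of shellings to produce sequences of moves follows [7].

Let $v$ be a vertex at time $t$. Its link $S$ in the whole triangulation is a 2-sphere. The vertices at time $t$ span its *equator*, and we call the other vertices *black*. The black parts of the two hemispheres are the complexes $P_v^\pm$ of (F1).

A *cut* is a simple cycle $\gamma$ in $S$ that passes through both open hemispheres and has exactly two vertices $x,y$ on the equator. It bounds two discs $D$ and $D'$. *Splitting* along $\gamma$ replaces $vS$ by

$$uD\ \cup\ vD'\ \cup\ uv\gamma,$$

where $u$ is a new vertex at time $t$. Subdividing a spatial edge $vz$ is the special case in which $D$ is the star of $z$ in $S$.

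**Lemma 3.** *Every splitting is a composition of moves.*

*Proof.* Suppose two cuts differ by a triangle, with the edge $pq$ replaced by the path $prq$, where $r$ and at least one of $p,q$ are black. Up to exchanging $u$ and $v$, the two splittings differ by the timelike move

$$\{upqr,\ uvpq\}\ \longleftrightarrow\ \{vpqr,\ uvpr,\ uvqr\}.$$

We may therefore sweep an arc of $\gamma$ across any disc whose only equatorial vertex is an end of that arc.

We now shrink $D$. Let $xa$ and $xb$ be the edges of $\gamma$ at $x$, and let $xaa'$ be the triangle of $D$ on $xa$. Suppose $a'$ is black. If $a'\notin\gamma$, remove this triangle from $D$. If $a'\in\gamma$, sweep away the disc cut off by the chord $xa'$. Proceed in the same way with $xb$.

When neither step applies, $D$ contains triangles $xax'$ and $xbx'$, with $xx'$ on the equator. If $x'\ne y$, then $x'$ is interior to $D$, and the (4,4) move replacing $ux$ by $vx'$ removes both triangles from $D$. We then repeat with $x'$ in place of $x$.

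If $x'=y$, sweep away any discs cut off by $ay$ and $by$. This leaves $D=xya\cup xyb$, and that splitting is the (2,6) move on the triangle $vxy$. ∎

## II. A normal form for two adjacent slabs

Let $R$ and $N$ be triangulated surfaces. Let $\varphi:R\to N$ be a PL homeomorphism taking the dual graph of $R$ to a graph $G$ made of edges of $N$. Writing $\rho^*$ for the dual cell of $\rho$, define

$$J(N,\varphi)=\bigcup_{\rho\in R}\rho\;\varphi(\rho^*).$$

Thus the triangles, edges and vertices of $R$ are joined to the trivalent vertices, edges and faces of $G$, respectively.

Both $\rho^*$ and $\varphi(\rho^*)$ lie in the closed star of $\rho$, which is contractible. By induction over the dual cells, $\varphi$ is homotopic within $J(N,\varphi)$ to the inclusion of $R$.

The two slabs adjacent to a slice $N$ are in *normal form* if they equal $J(N,\varphi^-)$ and $J(N,\varphi^+)$, and the graphs $G^\pm$ share no trivalent vertex.

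**Lemma 4.** *Splitting vertices of a slice brings its two adjacent slabs into normal form.*

*Proof.* Let $p(v)$ be the number of simplices of $P_v^+\cup P_v^-$. Call a cut *useful* if each of its two discs omits one of these simplices. Splitting along it replaces $v$ by two vertices with smaller $p$, and leaves $p$ unchanged at the other vertices of the slice. Hence $\sum_v3^{p(v)}$ decreases, and we may assume that no useful cut remains.

Since $P_v^\pm$ is connected, any two equatorial vertices are joined by a path through the black vertices of either hemisphere. A path across one hemisphere can therefore always be completed to a cut. Let $P$ be $P_v^+$ or $P_v^-$.

(a) *No $Q_{vw}$ is disconnected.* The link of $w$ in $S$ is a cycle with black part $Q_{vw}$. If this part were disconnected, two equatorial vertices $x,y$ of the cycle would separate two black ones, and $xwy$ would give a useful cut. By (F2), $P$ has no cut vertex.

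(b) *No edge lies in two triangles of $P$.* Suppose $e$ does. Let $a\in P$ be the apex of an equatorial edge. Some other vertex $a'\in P$ is adjacent to the equator, since otherwise $P=\{a\}$. The graph of $P$ is 2-connected by (a), so it contains a simple path from $a$ to $a'$ through $e$. As $a$ has two equatorial neighbours, the path extends to distinct equatorial vertices. The resulting cut separates the two triangles and is useful.

By (a) and (b), each vertex of $P$ lies in a unique maximal simplex. Being connected, $P$ is a simplex.

(c) *$P_v^+$ and $P_v^-$ are not both triangles.* Otherwise write $P_v^+=abc$, with $a$ the apex of an equatorial edge. Choose distinct equatorial neighbours $x$ of $a$ and $y$ of $b$, and join them across the lower hemisphere. The paths $xaby$ and $xacby$ leave $abc$ on opposite sides. One of them separates it from $P_v^-$ and gives a useful cut.

Now consider one of the two slabs, with other slice $R$. By (F1), $P_\rho$ is a vertex of $N$ when $\rho$ is a triangle of $R$. When $\rho$ is an edge, $P_\rho$ is a path between the vertices belonging to the two adjacent triangles. If $v\in P_\rho\cap P_{\rho'}$, then $\rho\cup\rho'$ is a face of the simplex $P_v$. These paths therefore form an embedded copy of the dual graph of $R$.

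For a vertex $w\in R$, the triangles of the disc $\mathrm{lk}\,w$ that touch its boundary form an annulus. The inner boundary of the annulus is the cycle $\bigcup_aP_{wa}$, so $P_w$ is a disc bounded by this cycle. These discs tile $N$, because each triangle of $N$ has exactly one apex in $R$.

The $P_\rho$ thus form a cell decomposition of $N$ isomorphic to the dual of $R$, and the slab is some $J(N,\varphi)$. By (c), the two graphs share no trivalent vertex. ∎

## III. Ergodicity in 2+1 dimensions

**Lemma 5.** *Fix the two outer slices, and regard $N$ as a triangulation of $\Sigma$. Up to moves that leave the outer slices fixed, a normal form depends only on the isotopy classes of $\varphi^-$ and $\varphi^+$.*

*Proof.* We proceed in three steps.

*Changing $N$.* Any two choices of $N$ have a common subdivision, so let $N'$ subdivide $N$. Insert the additional vertices one at a time by subdividing spatial triangles or edges, using Lemma 3. The result and $N'$ triangulate each triangle of $N$ with the same vertices.

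Any two triangulations of a planar point set are related by diagonal flips [13]. Here these flips are (4,4) moves, because each triangle of $N$ lies in a single face of $G^+$ and a single face of $G^-$.

*Pushing an edge.* Let a disc $\Delta$ meet $G^+$ exactly in an arc of $\partial\Delta$, contained in the edge of $G^+$ dual to $ww'$. By the first step we may take $\Delta$ to be a subcomplex of $N$. Sweep the arc across $\Delta$. Up to exchanging $w$ and $w'$, each step is the timelike move

$$\{pqrw,\ pqww'\}\ \longleftrightarrow\ \{pqrw',\ prww',\ qrww'\}.$$

The other slab is untouched, whatever the position of $G^-$. Edges of $G^-$ can be pushed in the same way.

*Isotopies.* Since the graphs share no trivalent vertex, small pushes make them transverse, with no trivalent vertex of one lying on the other. Applying one homeomorphism to $N$ and both graphs gives an isomorphic complex. It therefore suffices to consider an isotopy of $G^+$ relative to $G^-$.

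By general position, the homeomorphism type of the pair changes at only finitely many instants. At each of them, either two edges touch or a trivalent vertex of one graph crosses an edge of the other. Up to homeomorphism, each such change is a push of an edge across a small disc. In the second case we push the edge over the vertex. ∎

*Proof of Theorem 2.* Let $X$ and $Y$ be given. Their homeomorphisms to $\Sigma\times S^1$ identify each slice with $\Sigma$, so that the two identifications are homotopic within each slab. Denote the identification of slice $t$ by $m_t$.

Apply Lemma 4 to slice $t$. The moves preserve the union of the two adjacent slabs up to a homeomorphism fixing its boundary. Identify the new slice with $\Sigma$ so that $\varphi^-=m_{t-1}$. By the homotopy noted in Sec. II, $\varphi^+$ is then homotopic to $m_{t+1}$. Homotopic homeomorphisms of a closed surface are isotopic [14].

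By Lemma 5, we may now replace $\varphi^\pm$ by any transverse pair isotopic to $m_{t\pm1}$. We may also replace slice $t$ by any triangulation $N_t$ of $\Sigma$ containing the two graphs. With $m_t$ now the identity, the identifications remain homotopic within each slab.

Do this in both $X$ and $Y$, for $t=1,\dots,T$ in turn. Use the same map $\varphi^\pm$ for any neighbouring slice that has already been treated, and a common $N_t$ containing the graphs from both triangulations. After step $t\ge2$, the slabs between times $t-1$ and $t$ agree and are never changed again. Step $T$ also makes the slabs between times $T$ and $1$ agree. The two triangulations then coincide. ∎

## IV. Conservation of the knot

*Proof of Lemma 1.* We take the three statements in order.

*The knot is well defined.* If $aa'$ is an edge of $Q_{vw}$, then $vaa'$ is a triangle of $\mathrm{lk}\,w$ meeting the boundary in $aa'$. Sliding $va$ across it to $va'$ preserves the knot type, provided $a'$ is not the other end of the arc. By (F2), the knot (3) is therefore independent of the choice of $a_1$ and $a_2$.

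If $a_1\ne a_2$ lie in the same component of $Q_{vw}$, we can slide until they are adjacent, and the triangle $va_1a_2$ shows that the arc is unknotted. So (3) holds for any distinct $a_i\in Q_{vw}$ in the components of the $w_i$, whether or not these components differ.

*Pinned edges survive.* Within one slab, a move has the form (1) with $L$ absent or a single vertex. It deletes $vw$ only if $A\subseteq vw$. There are three cases.

- If $A=vw$, then $\mathrm{lk}(vw)=\partial B$ with $B$ timelike, and $Q_{vw}$ is the blue face of $B$.
- If $A=w$, then $L=v$, and $Q_{vw}=\partial B$ is a 2-sphere.
- If $A=v$, then $L=w$, and $Q_{vw}$ is empty.

In no case does $Q_{vw}$ have two components. By (F2), $vw$ is not pinned by edges at $v$. By symmetry, it is not pinned by edges at $w$.

*The knot is preserved.* Suppose that $vw$, $vw_1$ and $vw_2$ survive the move. We claim that $w_i$ is joined to $w$ by a path lying in $P_v$ both before and after the move. Start with any path in the connected complex $P_v$. It can be broken in two ways.

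- A vertex $x$ leaves $P_v$. Then $A$ is $x$ or $vx$, and $Q_{vx}$ is connected by the list above. It survives in $P_v$, so we reroute the path through it.
- An edge $xy$ leaves $P_v$ while its ends remain. Then $A=vxy$, or $A=xy$ and $L=v$. In both cases $B$ is a triangle with a blue vertex $b$. The triangles $vxb$ and $vyb$ exist and survive, so we reroute through $b$.

This proves the claim. Choose the paths simple, and let $a_i$ be the vertex preceding $w$. Both before and after the move, $a_i$ lies in $Q_{vw}$ and in the component of $w_i$ in $P_v-w$. If $a_1=a_2$, both knots are trivial. Otherwise both are given by the same arc $a_1va_2$.

It remains to compare the two links of $w$. If they differ, they do so by a replacement $A'(\partial B')L'\to(\partial A')B'L'$, where a prime means that $w$ is omitted. Here $A'$ and $B'$ are nonempty, because $w$ exists before and after the move.

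The balls $A'\partial B'$ and $(\partial A')B'$ have the same boundary, so there is a PL homeomorphism between them fixing it. Join this map with the identity of $L'$, and extend it by the identity elsewhere. The result is a PL homeomorphism of the two links that fixes all their common simplices, and in particular the arc. ∎

## V. A locked slab

*Proof of Lemma 2.* We construct eight overlapping balls in $\Sigma$ and then turn them into vertices.

*The eight balls.* Choose sixteen disjoint 3-balls in $\Sigma$, called *beads*, indexed by $(i,j)\in\{1,2,3,4\}^2$. Through each bead run a *tube* $D^2\times[0,1]$ whose core has knot type $\kappa_0$, meeting the boundary of the bead in its two end discs.

We assemble these pieces into sets $V_1,\dots,V_4$ and $W_1,\dots,W_4$. If $i+j$ is even, give the tube to $V_i$ and the whole bead to $W_j$. If $i+j$ is odd, give the whole bead to $V_i$ and the tube to $W_j$.

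Each set now has two beads and two tubes. Connect them in the order

$$\text{bead}\;-\;\text{tube}\;-\;\text{tube}\;-\;\text{bead}$$

by disjoint thin cylinders that run outside the beads and prolong the tubes. Then the $V_i$ are disjoint 3-balls, and so are the $W_j$. Their boundaries cross transversally, and $V_i\cap W_j$ is the tube $(i,j)$.

*The complex.* Triangulate $\Sigma$ with these balls as subcomplexes, and form the product slab $\Sigma\times I$, where $I=[0,1]$. Let $V^\circ$ and $W^\circ$ be the unions of the interiors of the $V_i$ and of the $W_j$. Put

$$Y=(\Sigma\setminus V^\circ)\times0\ \cup\ \big(\Sigma\setminus(V^\circ\cup W^\circ)\big)\times I\ \cup\ (\Sigma\setminus W^\circ)\times1,$$

and write $Y[U]=Y\cap(U\times I)$. With new red vertices $v_i$ and new blue vertices $w_j$, define

$$X=Y\ \cup\ \bigcup_i v_i\,Y[V_i]\ \cup\ \bigcup_j w_j\,Y[W_j]\ \cup\ \bigcup_{i,j}v_iw_j\,Y[V_i\cap W_j]. \tag{4}$$

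*It is a slab.* If $C$ is a PL 3-ball in the boundary of a PL 4-ball $Z$, then $Z$ is PL homeomorphic to a cone over $C$, by a map fixing $C$ [11]. We obtain (4) from $\Sigma\times I$ by two rounds of such replacements.

First replace each $W_j\times I$ by the cone with apex $w_j$ over the 3-ball

$$\widehat W_j=W_j\times0\ \cup\ \partial W_j\times I.$$

This turns $V_i\times I$ into

$$Z_i=(V_i\setminus W^\circ)\times I\ \cup\ \bigcup_jw_jC_{ij},\qquad C_{ij}=(V_i\cap W_j)\times0\ \cup\ (V_i\cap\partial W_j)\times I.$$

Each $C_{ij}$ is a tube with a collar attached along part of its boundary, and hence a 3-ball. So $Z_i$ arises from $V_i\times I$ by replacements of the same kind, and is a 4-ball. We have $\partial C_{ij}=Y[V_i\cap W_j]$, and the closure of $\partial Z_i\setminus(V_i\times0)$ is the 3-ball

$$Y[V_i]\ \cup\ \bigcup_jw_j\,\partial C_{ij}.$$

Next replace each $Z_i$ by the cone with apex $v_i$ over this ball. The result is (4).

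In each round, the base of the cone contains the intersection of the replaced ball with the rest of the complex. Hence $X$ is PL homeomorphic to $\Sigma\times I$. Its boundary components are

$$(\Sigma\setminus V^\circ)\times0\ \cup\ \bigcup_iv_i(\partial V_i\times0)
\qquad\text{and}\qquad
(\Sigma\setminus W^\circ)\times1\ \cup\ \bigcup_jw_j(\partial W_j\times1).$$

By (4), these are exactly the all-red and all-blue parts of $X$.

*The edges $v_iw_j$ form a lock.* Let $i+j$ be even. From (4),

$$P_{v_i}=(V_i\setminus W^\circ)\times1\ \cup\ \bigcup_l w_l\big((V_i\cap\partial W_l)\times1\big).$$

Thus $Q_{v_iw_j}$ consists of the two end discs of the tube $(i,j)$, placed at time 1. Let $W_{j'}$ and $W_{j''}$ be the balls that pass through the two beads of $V_i$. These beads lie on opposite sides of the tube $(i,j)$ in $V_i$. So $w_{j'}$ and $w_{j''}$ lie in different components of $P_{v_i}-w_j$, each containing one of the end discs.

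The link of $w_j$ is $\widehat W_j$ with each $C_{lj}$ replaced by the cone $v_l\,\partial C_{lj}$. The ball $C_{ij}$ is the knotted tube, prolonged through the collar of $W_j$. Model it on a convex prism with $v_i$ at the centre. Then an arc $a_1v_ia_2$ between its end discs is isotopic to its core. The rest of $W_j$ is attached to the bead along a disc away from the tube, which does not alter the knot type. Hence

$$\kappa(v_i,w_j;w_{j'},w_{j''})=\kappa_0.$$

Formula (4) is symmetric under exchanging the colours and reversing time, so the same argument applies when $i+j$ is odd. Each of the sixteen edges is therefore pinned by two of the others.

*Size.* A two-bridge knot with $m$ crossings is the plat closure of a four-strand braid of length $O(m)$. A bead and its tube can thus be built from unit cubes, in a box of bounded cross-section and length $O(m)$. The same holds for the whole configuration of eight balls.

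Triangulate this box and cone off its boundary. Then take the connected sum with a fixed triangulation of $\Sigma$, away from the eight balls. This triangulates $\Sigma$ with $O(m)$ tetrahedra, and (4) has $O(m)$ simplices. ∎
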